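\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\law}{\operatorname{Law}}

\begin{document}

\title{No Strassen theorem for American options:\\ compatibility of put prices is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
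\maketitle

\begin{abstract}
By Strassen's theorem, European price curves for several maturities come from a martingale model as soon as any two consecutive curves do. For American options in one period, the corresponding role is played by the biased convex order of Acciaio, Beiglb\"ock, Kolosov and Pammer. We show that there is no comparable criterion for many maturities. Deciding whether prices of plain American puts on one stock come from a martingale model is PSPACE-hard, and it is PSPACE-complete when an inverse polynomial pricing error is tolerated. This holds for every positive interest rate and for both discrete and continuous exercise. The hardness persists when all strikes are quoted. We also prove that compatibility cannot be tested on a bounded number of maturities at a time, and that some compatible prices force every calibrated model to have exponentially many states.
\end{abstract}

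\section{Introduction}

Robust finance starts from the question whether quoted option prices can be explained by any arbitrage-free model. For European options the answer is simple. The prices for one maturity determine a marginal law of the discounted stock \cite{BrLi78}, and a martingale with these marginals exists precisely when consecutive marginals are in convex order \cite{St65}. For finitely many quotes this becomes a short list of inequalities \cite{CaMa05,DaHo07}.

Most options on individual stocks are American, and for these much less is known. Ekstr\"om and Hobson \cite{EkHo11} treat perpetual puts, and Cox and Hoeggerl \cite{CoHo16} give no-arbitrage conditions for American and European puts with one common maturity. Acciaio, Beiglb\"ock, Kolosov and Pammer \cite{ABKP25} introduce the \emph{biased convex order} and prove a Strassen theorem for it. They announce that its strong version describes the arbitrage-free American put curves in a one-period market. This leads to the question which relation between the curves of \emph{several} maturities characterizes absence of arbitrage. We show that no order relation does. Under standard assumptions of complexity theory, no efficiently verifiable condition of any other kind does either.

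Fix an interest rate $r>0$ and let $D_t=e^{-rt}$. A \emph{model} is a stochastic basis $(\Omega,\F,\P,(\F_t)_{t\ge0})$ with a non-negative c\`adl\`ag martingale $X$ such that $X_0=1$. The stock price is $S_t=X_t/D_t$. The American put with strike $k$ and maturity $T$ has the price
\begin{equation}\label{eq:price}
A(k,T):=\sup_{\tau\le T}\E\big[(kD_\tau-X_\tau)_+\big].
\end{equation}
All our results hold under both usual conventions. Under \emph{continuous exercise}, $\tau$ is any stopping time. Under \emph{discrete exercise}, it takes values among $0$ and the quoted maturities. As in \cite{ABKP25}, we call prices \emph{compatible} if some model reproduces them. For the relation between calibrated models and arbitrage strategies in American options, see Bayraktar and Zhou \cite{BaZh19}.

A \emph{surface} consists of finitely many maturities and, for each of them, a piecewise linear curve of put prices for all strikes $k\ge0$. All data are rational, and a maturity $T$ is specified through $D_T$. A model reproduces prices \emph{within $\delta$} if no pricing error exceeds $\delta$.

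Our first result excludes every criterion that compares a bounded number of curves at a time.

\begin{theorem}\label{thm:local}
For every $n\ge2$ there are $\delta>0$ and a surface with at most $20n$ maturities such that any $n-1$ of its curves are reproduced exactly by some model, whereas no model reproduces the whole surface within $\delta$.
\end{theorem}

Under discrete exercise, the exercise dates are here those of the whole surface. For $n\ge3$, the curves satisfy every necessary condition that involves only two maturities.

One could still hope for a global criterion, for example the feasibility of a linear program of moderate size. Our main result shows that the problem is far harder.

\begin{theorem}[Main theorem]\label{thm:main}
Let an integer $N$ be given in unary, together with finitely many prices of American puts with strikes at most $N$. It is PSPACE-complete to distinguish between the following cases:
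\begin{enumerate}[label=(\roman*)]
\item some model reproduces all the prices exactly;
\item no model reproduces them within $1/N$.
\end{enumerate}
The problem remains PSPACE-hard if an entire surface is given.
\end{theorem}

In particular, deciding compatibility is PSPACE-hard, both for exact prices and for bid--ask intervals. There is no polynomial-time test unless $\mathrm P=\mathrm{PSPACE}$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither compatibility nor incompatibility always has a certificate that can be checked in polynomial time, be it a model, a portfolio or a family of test functions. Since $N$ is given in unary, the difficulty does not come from exponentially small price differences. It also persists if all European options are quoted in addition (Remark~\ref{rem:european}). For $r=0$, in contrast, American and European puts have the same price and Strassen's theorem applies.

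Our third result concerns the calibrated models. Compatible piecewise linear European curves are always reproduced by a Markov chain with one state for each kink. American curves can require exponentially many more states.

\begin{theorem}\label{thm:memory}
For every $q\ge1$ there is a compatible surface with at most $60q$ maturities and with the following property. For two of its maturities $T<T'$ and some $\delta>0$, the random measure $\law(S_{T'}|\F_T)$ takes at least $2^{q-1}$ different values in every model that reproduces the surface within $\delta$. The bit size of the surface and $1/\delta$ are bounded by a polynomial in $q$.
\end{theorem}

So if such a model is driven by a Markov process, this process has at least $2^{q-1}$ states. All three theorems are worst-case statements. The surfaces are built for the purpose, and their number of maturities grows.

The closest hardness results we know rely on many assets or on complicated contracts. Bertsimas and Popescu \cite{BePo02} prove NP-hardness of arbitrage bounds for European options on many assets. Braverman and Pasricha \cite{BrPa14} prove PSPACE-hardness of pricing options with unbounded compounding in a given model. Theorem~\ref{thm:main} involves one stock and plain puts only.

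\paragraph{Idea of the proof.}
American prices depend on the filtration and not only on the law of the stock, a point stressed in \cite{HoNe17,ADOT19}. The holder compares exercise with a forecast of the continuation value, so varying the strike reveals the \emph{law of a forecast}. We arrange that different maturities reveal the laws of forecasts made at different dates about one hidden random variable.

Section~\ref{sec:forecast} shows that such laws can express a game against nature in the sense of \cite{Pa85}, and these games are PSPACE-hard by Shamir's theorem \cite{Sh92}. The idea of encoding combinatorial constraints in posterior beliefs is known from public signaling \cite{Du14,DuXu17}. The main work is to make \emph{every} calibrated model behave in the intended way by means of put prices alone. This is done in Sections~\ref{sec:puts} and~\ref{sec:encoding}. Section~\ref{sec:upper} gives the matching algorithm.

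\paragraph{Notation.}
We write $\bar\lambda$ for the barycenter of a probability $\lambda$, $\delta_c$ for the Dirac measure at $c$, and $\|\cdot\|_1$ for the norm of $L^1(\P)$. A \emph{fair sign} is a uniform random variable on $\{-1,1\}$. In a model we put $Z_t(k):=(kD_t-X_t)_+$. The function $A(\cdot,T)$ is non-decreasing and $1$-Lipschitz, and $A(k,T)\ge k-1$. By Jensen's inequality, every stopping time $\tau$ satisfies
\begin{equation}\label{eq:delay}
Z_\tau(k)\le k(D_\tau-D_t)+\E[Z_t(k)|\F_\tau]\qquad\text{on }\{\tau\le t\}.
\end{equation}

\section{Forecast problems and games}\label{sec:forecast}

In this section we introduce forecast problems and state that put surfaces can encode all of them (Theorem~\ref{thm:encoding}). From this we derive Theorems~\ref{thm:local} and~\ref{thm:memory} and the hardness part of Theorem~\ref{thm:main}.

\subsection{Forecast problems}

\begin{definition}
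A \emph{forecast problem} consists of a set $\Sigma=\{1,\dots,R\}$ and, for each \emph{date} $s=1,\dots,n$, a set $E_s\subseteq\Sigma$ and a probability $\lambda_s$ on $[0,1]$ with $\bar\lambda_s=|E_s|/R$. Each $\lambda_s$ consists of finitely many rational atoms of rational mass.

An \emph{experiment} is a finite probability space with a uniform $\Sigma$-valued random variable $\xi$ and a filtration $(\Hc_s)_{s=0}^n$, where $\Hc_0$ is trivial. It \emph{meets the date $s$} if $\P(\xi\in E_s|\Hc_s)\sim\lambda_s$. It is a \emph{solution} if it meets all dates.
\end{definition}

A single date $s$ can always be met. Draw $\pi\sim\lambda_s$ and reveal it at date $s$. Then choose $\xi$ uniformly in $E_s$ with probability $\pi$, and uniformly in $\Sigma\setminus E_s$ otherwise. We call this the \emph{one-date experiment} for $s$.

The following relaxation allows for small errors, and for information that arrives between two dates.

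\begin{definition}
An \emph{$\eps$-solution} consists of a $\Sigma$-valued random variable $\xi$ and a filtration $(\Hc_s)_{s=1}^{n+1}$ on an arbitrary probability space such that, for all $s\le n$ and $c\in[0,1]$,
\begin{equation}\label{eq:epssol}
\E\big(\P(\xi\in E_s|\Hc_s)-c\big)_+-\eps\le\int(y-c)_+\,\lambda_s(dy)\le\E\big(\P(\xi\in E_s|\Hc_{s+1})-c\big)_++\eps .
\end{equation}
\end{definition}

Taking $c=0$ gives $|\P(\xi\in E_s)-\bar\lambda_s|\le\eps$. Together with $|y|=2y_+-y$ and Jensen's inequality, the first inequality in \eqref{eq:epssol} then shows that
\begin{equation}\label{eq:dirac}
\lambda_s=\delta_c\quad\Longrightarrow\quad\|\P(\xi\in E_s|\Hc_t)-c\|_1\le3\eps\quad\text{for all }t\le s.
\end{equation}

\begin{theorem}[Encoding]\label{thm:encoding}
Let a forecast problem and $\eps>0$ with integer $1/\eps$ be given. In time polynomial in $R$, $1/\eps$ and the size of the problem, one can compute a surface with at most $20n$ maturities and a number $\delta>0$ with the following properties.
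\begin{enumerate}
\item The number $1/\delta$ is an integer bounded by a polynomial in $n,R,1/\eps$. Each curve is the price curve of some model and equals $k-1$ for $k\ge3$.
\item At most one date is attached to each maturity. Every experiment yields a model that reproduces all curves exactly, except possibly those whose date it does not meet.
\item There are maturities $t_1<\dots<t_{n+1}$ such that, in every model reproducing the surface within $\delta$, the filtration $(\F_{t_s})_{s=1}^{n+1}$ and some function $\xi$ of $S_{t_{n+1}}$ form an $\eps$-solution.
\end{enumerate}
\end{theorem}

The proof is completed at the end of Section~\ref{sec:encoding}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $R=n$ and $E_s=\{s\}$. Let $\lambda_1=\frac12(\delta_0+\delta_{2/n})$ and $\lambda_s=\delta_{1/n}$ for $s\ge2$. In an $\eps$-solution, \eqref{eq:epssol} for $s=1$ and \eqref{eq:dirac} for $s=2,\dots,n$ give
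\[
\tfrac1{2n}-\eps\le\big\|\P(\xi=1|\Hc_2)-\tfrac1n\big\|_1\le3(n-1)\eps .
\]
This is impossible for $\eps=1/(6n^2)$. So no model reproduces the corresponding surface within $\delta$.

On the other hand, any $n-1$ dates can be met together. If date $1$ is left out, reveal nothing. If a date $s\ge2$ is left out, reveal at date $1$ a signal which equals $1$ if $\xi=1$, equals $-1$ if $\xi=s$, and is a fair sign otherwise. Since at most $n-1$ dates are attached to any $n-1$ maturities, Theorem~\ref{thm:encoding}(2) completes the proof.
\end{proof}

\subsection{Games against nature}

A \emph{game} has variables $z_1,\dots,z_q\in\{-1,1\}$, some of which are marked as \emph{coins}, and constraints $C_1,\dots,C_K$. A \emph{literal} is a pair $(v,e)\in\{1,\dots,q\}\times\{-1,1\}$, and it is true if $z_v=e$. A constraint is a set of four literals, and it is satisfied if exactly two of them are true. A \emph{play} is a random vector $z$ in which each coin $z_v$ is a fair sign independent of $(z_1,\dots,z_{v-1})$. The \emph{value} of the game is the largest probability with which a play satisfies all constraints.

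\begin{lemma}\label{lem:games}
It is PSPACE-hard to distinguish games of value $1$ from games of value at most $1/2$.
\end{lemma}

\begin{proof}
We use Shamir's theorem in the following form, see \cite{Sh92} and \cite[Chapter~8]{ArBa09}. Every language in PSPACE has an interactive proof of polynomial length in which the verifier sends independent fair bits, and the verdict is a polynomial-time function of the input and the transcript. Members are accepted with probability $1$ for some prover. Non-members are accepted with probability at most $1/2$ for every prover.

By the Cook--Levin construction, a transcript is accepted if and only if it extends, by auxiliary bits, to a satisfying assignment of a certain 3-CNF formula. We may assume that each clause has three distinct variables. The variables of our game are, in this order, a reference variable $z_1$, the bits of the transcript, the auxiliary bits, and three new variables $w_1,w_2,w_3$ for each clause. The coins are the bits of the verifier.

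We read a sign as Boolean truth if it differs from $z_1$. A clause then asks that $y_1,y_2,y_3,z_1$ are not all equal, where each $y_i$ has the form $\pm z_v$. As in the standard reduction to not-all-equal satisfiability, this holds if and only if there are signs $w_1,w_2,w_3$ with
\[
y_1+y_2+w_1+w_2=0\qquad\text{and}\qquad y_3+z_1-w_1+w_3=0 .
\]
These equations are two constraints of the required form. A prover that is always accepted gives a play that always wins. Conversely, every play defines a randomized prover, which is accepted whenever the play wins.
\end{proof}

To a game we associate the following forecast problem. Its state space $\Sigma$ is the set of literals, so that $R=2q$, and it has $n=3q+K$ dates.
\[
\begin{array}{lll}
\toprule
\text{date }s&E_s&\lambda_s\\
\midrule
2v-1,\ z_v\text{ a coin}&\{(v,1)\}&\delta_{1/(2q)}\\
2v-1,\ z_v\text{ not a coin}&\emptyset&\delta_0\\
2v&\{(v,1)\}&\frac12(\delta_0+\delta_{1/q})\\
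2q+v&\{(v,1),(v,-1)\}&\delta_{1/q}\\
3q+j&C_j&\delta_{2/q}\\
\bottomrule
\end{array}
\]
Here $1\le v\le q$ and $1\le j\le K$.

\begin{lemma}\label{lem:gameforecast}
If the game has value $1$, then its forecast problem has a solution. Conversely, every $\eps$-solution carries a random vector $z\in\{-1,1\}^q$ such that:
\begin{enumerate}
\item $\|\P(\xi=(v,e)|\Hc_{2q+1})-\frac1q\one_{z_v=e}\|_1\le9\eps$ for every literal $(v,e)$;
\item $z$ violates some constraint with probability at most $39qK\eps$;
\item the law of $z$ is within total variation distance $12q^2\eps$ of the law of a play.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a play that always wins. Multiplying all coordinates by one independent fair sign gives another such play, so we may assume that each $z_v$ is a fair sign. Let $I$ be uniform on $\{1,\dots,q\}$ and independent of $z$. Then $\xi=(I,z_I)$ and $\Hc_s=\sigma(z_v:2v\le s)$ form a solution, because $\P(\xi=(v,e)|\Hc_s)=\frac1q\P(z_v=e|\Hc_s)$.

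Now take an $\eps$-solution and fix $v$. Put $\pi_e=\P(\xi=(v,e)|\Hc_{2v+1})$, and let $z_v$ be a sign $e$ that maximizes $\pi_e$. We have
\[
\min(\pi_1,\pi_{-1})\le\pi_1-2\big(\pi_1-\tfrac1{2q}\big)_++\big|\pi_1+\pi_{-1}-\tfrac1q\big|.
\]
Take expectations, and use \eqref{eq:epssol} at date $2v$ and \eqref{eq:dirac} at date $2q+v$. This gives
\[
\P(\xi=(v,-z_v))\le\big(\tfrac1{2q}+\eps\big)-2\big(\tfrac1{4q}-\eps\big)+3\eps=6\eps .
\]
Since $z_v$ is $\Hc_{2q+1}$-measurable, this bound and \eqref{eq:dirac} at date $2q+v$ prove (1).

By (1) and \eqref{eq:dirac} at date $3q+j$, the number of true literals in $C_j$ is within $q(36\eps+3\eps)$ of $2$ in $L^1$. This proves (2).

If $z_v$ is a coin, then (1) and \eqref{eq:dirac} at date $2v-1$ give $\|\P(z_v=1|\Hc_{2v-1})-\frac12\|_1\le12q\eps$. The variables $z_1,\dots,z_{v-1}$ are $\Hc_{2v-1}$-measurable, so the same bound holds for $\P(z_v=1|z_1,\dots,z_{v-1})$. Define a play by making the coins fair and keeping the conditional laws of all other variables given their predecessors. Couple it with $z$ optimally, one coordinate at a time. The first disagreement occurs at any given coordinate with probability at most $12q\eps$, which proves (3).
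\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, hardness]
Apply Theorem~\ref{thm:encoding} to the forecast problem of a game, with $1/\eps=100q(q+K)$. If the game has value $1$, then the surface is compatible. If some model reproduces the surface within $\delta$, then Lemma~\ref{lem:gameforecast} shows that the value is at least $1-(39qK+12q^2)\eps>1/2$. By Lemma~\ref{lem:games}, this proves hardness for surfaces.

To pass to finitely many prices, let $N=2/\delta$ and keep only the strikes in $[0,3]$ that are multiples of $1/N$. Suppose that a model reproduces these prices within $1/N$. Its pricing error is a difference of two non-decreasing $1$-Lipschitz functions, so it is $1$-Lipschitz and at most $\delta$ in absolute value on $[0,3]$. For $k\ge3$ we have $k-1\le A(k,T)\le A(3,T)+k-3\le k-1+\delta$. Hence the model reproduces the whole surface within $\delta$.
\end{proof}

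\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Take the game with $q$ coins and no constraints, and apply Theorem~\ref{thm:encoding} with $n=3q$ and $1/\eps=100q^2$. The game has value $1$, so the surface is compatible. Let $T=t_{2q+1}$ and $T'=t_{3q+1}$.

In a model that reproduces the surface within $\delta$, put $\hat z_v=1$ if $\P(\xi=(v,1)|\F_T)>1/(2q)$ and $\hat z_v=-1$ otherwise. Then $\hat z$ is a function of $\law(S_{T'}|\F_T)$. By Lemma~\ref{lem:gameforecast}(1), $\P(\hat z\ne z)\le18q^2\eps$. By Lemma~\ref{lem:gameforecast}(3), the law of $\hat z$ is therefore within total variation distance $30q^2\eps<1/2$ of the uniform law on $\{-1,1\}^q$. So $\hat z$ takes at least $2^{q-1}$ values with positive probability.
\end{proof}

\section{American puts and stopping with linear costs}\label{sec:puts}

In this section we remove the martingale condition and the positive part from \eqref{eq:price}. We show that a put surface can prescribe both the marginals of an arbitrary integer-valued process and its optimal stopping values under linear waiting costs. Strikes below the spot price give the former, and strikes above it give the latter.

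\subsection{Reward processes and their copies}

Fix integers $\theta_0<\dots<\theta_m$. We call their indices \emph{stages}. A \emph{reward process} is an integer-valued process $(Y_i)_{i=0}^m$ on a finite probability space, adapted to a filtration $(\G_i)_{i=0}^m$ with $\G_0$ trivial. Its \emph{value function at stage $i$} is
\[
\kappa\mapsto\max_{\tau\le i}\E[Y_\tau-\kappa\theta_\tau],\qquad\kappa\in\R .
\]
A \emph{target} is a family $(\mu_i,u_i)_{i=0}^m$ in which each $u_i$ is the value function at stage $i$ of some reward process with marginals $\mu_0,\dots,\mu_m$. This process may depend on $i$. We fix an integer $M\ge m$ that bounds all $|\theta_i|$ and all $|y|$ with $y\in\supp\mu_i$.

\begin{definition}
A \emph{$\rho$-copy} of a target is a process $(\tilde Y_i)_{i=0}^m$, adapted to a filtration $(\G_i)_{i=0}^m$ on an arbitrary probability space, such that for all $i$ and all $|\kappa|\le M$:
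\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\tilde Y_i\in\supp\mu_i$, and $|\P(\tilde Y_i=y)-\mu_i(\{y\})|\le\rho$ for all $y$;
\item $\E[\tilde Y_\tau-\kappa\theta_\tau]\le u_i(\kappa)+\rho$ for every stopping time $\tau\le i$;
\item $\E[\tilde Y_\tau-\kappa\theta_\tau]\ge u_i(\kappa)-\rho$ for some random stage $\tau\le i$ with $\{\tau=j\}\in\G_{j+1}$ for all $j<i$.
\end{enumerate}
\end{definition}

The rule in (C3) may look one stage ahead. This accounts for exercise between maturities.

\subsection{The surface of a target}

Subtracting constants from the rewards and from $\theta$ adds the same affine function to all $u_i$ and leaves (C1)--(C3) unchanged. In this section we may therefore assume that $\theta_0=0$, $\mu_0=\delta_0$, $\theta_m\le2M$ and $\supp\mu_i\subseteq[-2M,2M]$. Put
\[
h=\frac1{8M},\qquad\alpha=\frac h{32M},\qquad d_i=1-h\theta_i\in[\tfrac34,1],\qquad\sigma_i(y)=2-\frac{1+\alpha y}{d_i}.
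\]
The stock price $\sigma_i(y)$ will represent the reward $y$ at stage $i$. Let $\Lambda_i=\sigma_i(\supp\mu_i)$. The points of $\Lambda_i$ are at least $\alpha$ apart and lie within $h/12$ of $2-1/d_i$. Since $1/d_i-1/d_{i-1}\ge h$, we have
\begin{equation}\label{eq:levels}
\Lambda_0=\{1\},\qquad\Lambda_i\subseteq(\tfrac12,1],\qquad\max\Lambda_i\le\min\Lambda_{i-1}-h/2 .
\end{equation}
Puts and linear costs are linked by the identity
\begin{equation}\label{eq:link}
d_i(k-\sigma_i(y))=k-1+\alpha(y-\kappa\theta_i)\qquad\text{for }k=2+\alpha\kappa/h .
\end{equation}
Define the curves
\[
p_i(k)=\begin{cases}
\int d_i(k-\sigma_i(y))_+\,\mu_i(dy),&0\le k\le1,\\
k-1+\alpha\,u_i\big((k-2)h/\alpha\big),&k>1 .
\end{cases}
\]
Since $u_i(\kappa)=0$ for $\kappa\ge2M$, we have $p_i(k)=k-1$ for $k\ge3$. Given $0<\delta\le\alpha$, define times $0=t_0<t_1^-<t_1<\dots<t_m^-<t_m$ by
\[
D_{t_i}=d_i+i\delta,\qquad D_{t_i^-}=D_{t_i}+\delta .
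\]
The \emph{surface of the target} has the curve $p_{i-1}$ at maturity $t_i^-$ and the curve $p_i$ at maturity $t_i$, for $i=1,\dots,m$.

\begin{proposition}\label{prop:model}
Every reward process with marginals $\mu_0,\dots,\mu_m$ yields a model with the following property. If the value function at stage $i$ equals $u_i$, then the model reproduces $p_i$ at the maturities where this curve is quoted.
\end{proposition}

\begin{proof}
We let the stock follow $\sigma_i(Y_i)$ and restore the martingale property by a rare upward jump. The numbers $w_i=d_i/D_{t_i}$ decrease strictly from $w_0=1$, and $1-w_m\le\frac43m\delta\le h/24$. Let $\chi\in\{1,\dots,m+1\}$ be independent of $\G_m$ with $\P(\chi>i)=w_i$. Put
\[
H_i=\frac{2(d_{i-1}-d_i)+\alpha\,\E[Y_i-Y_{i-1}|\G_{i-1}]}{w_{i-1}-w_i}\ \ge\ \frac{2h-h/8}{h/24}\ >\ 3 .
\]
Set $X_{t_i}=D_{t_i}\sigma_i(Y_i)$ on $\{\chi>i\}$ and $X_{t_i}=H_\chi$ on $\{\chi\le i\}$. Let $\F_{t_i}$ be generated by $\G_i$ and $\chi\wedge(i+1)$. Both $X$ and the filtration change only at the times $t_i$. The choice of $H_i$ says that
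\[
d_{i-1}\sigma_{i-1}(Y_{i-1})=\E[d_i\sigma_i(Y_i)|\G_{i-1}]+(w_{i-1}-w_i)H_i ,
\]
and dividing by $w_{i-1}$ shows that $X$ is a martingale.

Let $k\le3$. Rounding an exercise time down to the last $t_j$ gives a stopping time with a payoff at least as large. From stage $\chi$ on, the payoff vanishes. Before stage $\chi$, only the filtration $(\G_j)_j$ is available. Hence, at the maturities in question,
\[
A(k,T)=\max_{\tau\le i}\E\big[d_\tau(k-\sigma_\tau(Y_\tau))_+\big],
\]
where $\tau$ ranges over the stopping times of $(\G_j)_j$.

For $k\le1$, the quantity $d_j(k-\sigma_j(Y_j))=1+\alpha Y_j-(2-k)d_j$ increases by at least $h-h/8$ at each stage. So $\tau=i$ is optimal and $A(k,T)=p_i(k)$. For $1<k\le3$, the positive part can be dropped by \eqref{eq:levels}, and \eqref{eq:link} gives $A(k,T)=p_i(k)$. Finally, $A(3,T)=2$ implies $A(k,T)=k-1$ for $k\ge3$.
\end{proof}

The converse holds for arbitrary models.

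\begin{proposition}\label{prop:copy}
Suppose that a model reproduces the surface of the target within $\delta$. Then it carries a $\rho$-copy in which $\G_i=\F_{t_i}$ and $\tilde Y_i$ is a function of $S_{t_i}$. Here $\rho/\delta$ is bounded by a universal polynomial in $M$.
\end{proposition}

\begin{proof}
We write $\approx$ and $\lesssim$ for relations that hold up to $\delta$ times a universal polynomial in $M$. For random variables the error is measured in $L^1$. Choose $\tilde Y_i\in\supp\mu_i$ so that $\sigma_i(\tilde Y_i)$ is a point of $\Lambda_i$ nearest to $S_{t_i}$. Note that $S_0=\sigma_0(\tilde Y_0)$.

\medskip\emph{Step 1: the marginals.}
Let $i\ge1$. Splitting an exercise time at $t_i^-$ and using \eqref{eq:delay} gives
\[
\E Z_{t_i}(k)\le A(k,t_i)\le A(k,t_i^-)+k\delta+\E Z_{t_i}(k).
\]
For $k\le\min\Lambda_{i-1}$ we have $p_{i-1}(k)=0$, so $A(k,t_i^-)\le\delta$. For these strikes it follows that
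\[
\E(k-S_{t_i})_+\approx\int(k-\sigma_i(y))_+\,\mu_i(dy).
\]
For $y\in\supp\mu_i$, consider the tent function $f_y(x)=(1-2|x-\sigma_i(y)|/\alpha)_+$. By \eqref{eq:levels}, it is a combination of three puts with such strikes and with weights of size at most $4/\alpha$. Hence $\E f_y(S_{t_i})\approx\mu_i(\{y\})$.

We have $\P(\tilde Y_i=y)\ge\E f_y(S_{t_i})$. Both $\P(\tilde Y_i=y)$ and $\mu_i(\{y\})$ sum to one over $y$, so (C1) follows. Moreover,
\[
\E\min\big(1,2|S_{t_i}-\sigma_i(\tilde Y_i)|/\alpha\big)=1-\sum_y\E f_y(S_{t_i})\approx0 .
\]
Put payoffs are bounded and Lipschitz on $[0,\infty)$, and therefore
\begin{equation}\label{eq:payoff}
Z_{t_i}(k)\approx\tilde Z_i(k):=d_i(k-\sigma_i(\tilde Y_i))_+\qquad\text{for }0\le k\le3,\ 0\le i\le m .
\end{equation}

\medskip\emph{Step 2: proof of (C2).}
Let $|\kappa|\le M$ and $k=2+\alpha\kappa/h\in(1,3)$. If $\tau\le i$ is a stopping time of $(\G_j)_j$, then $t_\tau$ is an exercise time. So \eqref{eq:payoff} gives $\E\tilde Z_\tau(k)\lesssim p_i(k)$. By \eqref{eq:link}, this is (C2) after division by $\alpha$.

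\medskip\emph{Step 3: proof of (C3).}
Let $k$ be as in Step 2, and let $\eta\le t_i$ be an exercise time with $\E Z_\eta(k)\ge A(k,t_i)-\delta$. Put $\tau=j$ if $t_j^-<\eta\le t_{j+1}^-$, where $t_0^-=-\infty$ and $t_{m+1}^-=\infty$. Then $\tau\le i$, and $\tau$ is measurable as required in (C3). By \eqref{eq:link}, it suffices to prove $\E Z_\eta(k)\lesssim\E\tilde Z_\tau(k)$.

On the events $\{t_j^-<\eta\le t_j\}$, the corresponding bound follows from \eqref{eq:delay} and \eqref{eq:payoff}. It remains to consider the events
\[
F=\{t_j<\eta\le t_{j+1}^-,\ \tilde Y_j=y\},\qquad j<i,\ y\in\supp\mu_j .
\]
Let $k'=\sigma_j(y)\le1$. On $F$ we have $Z_\eta(k)\le D_{t_j}(k-k')+Z_\eta(k')$ and $D_{t_j}(k-k')\approx\tilde Z_j(k)$. So we need to show that $\E[Z_\eta(k');F]\approx0$.

Exercise the put with strike $k'$ and maturity $t_{j+1}^-$ at time $(\eta\vee t_j)\wedge t_{j+1}^-$ if $\tilde Y_j=y$, and at time $t_j$ otherwise. This gives
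\[
\E[Z_\eta(k');F]+\E[Z_{t_j}(k');\tilde Y_j\ne y]\le p_j(k')+\delta .
\]
Since $\tilde Z_j(k')=0$ on $\{\tilde Y_j=y\}$, the second term is $\approx p_j(k')$ by \eqref{eq:payoff} and (C1). Hence the first term is $\approx0$.
\end{proof}

\section{Encoding forecasts by reward processes}\label{sec:encoding}

In this section we prove Theorem~\ref{thm:encoding}. We fix a forecast problem and $\eps$, and we attach a reward process to every experiment. Each of its value functions depends on at most one forecast. We then show that every sufficiently accurate copy contains an $\eps$-solution.

\subsection{The reward process of an experiment}

Let $b=\lceil\log_2(16n^2)\rceil$, and put
\[
a=n+1,\qquad\bar a=a+b+1,\qquad m=\bar a+3n\le10n .
\]
We also use the constants
\[
C=n2^{b+2}(R+1),\qquad W=10C/\eps,\qquad L=2^{b-4}W^2,\qquad B=\eps W^2/64 .
\]
Since $C\ge128n^3$, we have $B\ge20n^2W$.

Given an experiment, let $e_0,\dots,e_b$ be fair signs, independent of each other and of the experiment. With $g_l=n2^{b-l+1}$, put
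\[
\zeta_0=n2^{b+2}e_0\xi,\qquad\zeta_l=\zeta_{l-1}+g_le_l\quad(1\le l\le b).
\]
Then $|\zeta_l|\le C$. For $l\ge1$, $\zeta_l$ is an odd multiple of $g_l$ and $\zeta_{l-1}$ is an even multiple of $g_l$. In particular, the values of $\zeta_b$ are at least $4n$ apart. Let $J\in\{1,\dots,2^b\}$ be the index of $(e_1,\dots,e_b)$ in a fixed enumeration. The value of $\zeta_b$ determines $\xi$ and $J$.

Next we define a \emph{rank} $V\in\{1,\dots,3n+1\}$. If $J>16n^2$, let $V=3n+1$. Otherwise $J$ lies in a \emph{block} $16(x-1)^2<J\le16x^2$ with $1\le x\le n$. This block belongs to the date $s=a-x$, and we let
\begin{equation}\label{eq:rank}
V=\begin{cases}
3x-2,&J\le16x^2-2,\\
3x-1-\one_{E_s}(\xi),&J=16x^2-1,\\
3x-1+\one_{E_s}(\xi),&J=16x^2 .
\end{cases}
\end{equation}
Thus $V=\phi(\zeta_b)$ for a deterministic function $\phi$. Note that the sum of the ranks in a block does not depend on $\xi$. The reward process is defined as follows.
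\[
\begin{array}{llll}
\toprule
\text{stage }i&&\theta_i&Y_i\\
\midrule
s&0\le s\le n&-2W(a-s)&-W^2(a-s)^2\\
a+l&0\le l\le b&l&\zeta_l\\
\bar a&&b+1&V-W\\
\bar a+j&1\le j\le3n&b+1+j&L\text{ if }V=j,\ \ -L\text{ otherwise}\\
\bottomrule
\end{array}
\]
Its filtration is $\G_s=\Hc_s$ for $s\le n$ and $\G_{a+l}=\Hc_n\vee\sigma(\xi,e_0,\dots,e_{l\wedge b})$ for $l\ge0$. The marginals $\mu_i$ do not depend on the experiment, and we can take $M=4n^2W^2$.

The mechanism is the following. With horizon $\bar a+3x-2$ and a suitable cost rate, one either stops at date $s=a-x$ or continues in the hope of the prize $L$. The chance of this prize is an affine function of the forecast of $E_s$.

Write $Q_i=Y_i-\kappa\theta_i$ for the payoff. The following facts use only that $Y_i\in\supp\mu_i$, so they also hold for copies. The first three are immediate from the sizes of the constants.
\begin{enumerate}[label=(F\arabic*)]
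\item If $\kappa\le-W/2$, then $Q_0<Q_1<\dots<Q_{\bar a-1}$.
\item If $\kappa\ge W/4$, then $Q_a>Q_{a+1}>\dots>Q_{\bar a}$.
\item If $0\le\kappa\le(n+1)W$, then $|Q_i|\le B$ for $a\le i\le\bar a$, and $|Q_i-Y_i|\le B$ for $i>\bar a$.
\item For $s\le n$ and $x=a-s$, the payoff $Q_s$ equals
\[
\gamma_s(\kappa):=\kappa^2-(\kappa-xW)^2=2xW\kappa-x^2W^2 .
\]
Let $1\le x\le n$. As $\kappa$ runs through the \emph{window} $I_x=\{\kappa:|\kappa-xW|\le W/(8x)\}$, the value $\gamma_s(\kappa)/W^2$ runs through $[x^2-\frac14,x^2+\frac14]$. On this window, $\gamma_{s'}\le(x^2-\frac12)W^2$ for all $s'\ne s$.
\end{enumerate}
The last bound holds because $\gamma_s-\gamma_{s'}\ge((7/8)^2-(1/8)^2)W^2=\frac34W^2$ on $I_x$.

\begin{lemma}\label{lem:exact}
For $i\le\bar a$, the value function at stage $i$ does not depend on the experiment. For $i=\bar a+j$ with $3x-2\le j\le3x$, it depends only on the law of $\P(\xi\in E_s|\Hc_s)$, where $s=a-x$.
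\end{lemma}

\begin{proof}
The claim is clear for $i\le n$. For $i\ge a$, let $v(\kappa)$ be the Snell envelope at stage $a$ of the problem with horizon $i$. It is a function of $(\xi,e_0)$, and this function does not depend on the experiment. The value at stage $i$ equals
\begin{equation}\label{eq:reduced}
\max_\tau\E\big[\gamma_\tau\one_{\tau\le n}+v\,\one_{\tau>n}\big].
\end{equation}

\medskip\emph{Step 1: $a\le i\le\bar a$.}
If $\kappa\ge W/4$, then $v=\zeta_0$ by (F2). Since $\E[\zeta_0|\Hc_n]=0$, the value is $\max(0,\gamma_0,\dots,\gamma_n)$. If $\kappa\le W/4$, then $\gamma_{s'}\le-W^2/2\le\zeta_0\le v$ for all $s'$, and the value is $\E v$.

\medskip\emph{Step 2: $i=\bar a+j$ and $\kappa\in I_x$.}
Consider the following rule $\tau\ge a$. If $V\le j$, stop at stage $\bar a+V$. Otherwise stop at the first stage from $a$ on at which the conditional probability of $\{V\le j\}$ vanishes. This happens by stage $a+b$.

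We claim that this rule attains $v$. At any stage from $a$ on and before $\tau$, the payoff is at most $B$ by (F3). At such a stage $\{V\le j\}$ has conditional probability at least $2^{-b}$, so following the rule is worth at least $2^{-b}L-B=W^2/16-B>B$. After $\tau$, all payoffs up to the horizon are smaller than $Q_\tau$, by (F2) and (F3). Hence
\[
v=\E\Big[\big(\zeta_{\tau-a}-\kappa(\tau-a)\big)\one_{V>j}+\big(L-\kappa(b+1+V)\big)\one_{V\le j}\,\Big|\,\xi,e_0\Big].
\]
By \eqref{eq:rank}, the set of indices $J$ with $V\le j$ depends on $\xi$ only through $\one_{E_s}(\xi)$. The same is true of the sum of their ranks. On $\{V>j\}$, both $\tau$ and $\zeta_{\tau-a}-\zeta_0$ are determined by this set and by $J$. Therefore
\[
v=\zeta_0\,\P(V>j|\xi)+c_0+c_1\one_{E_s}(\xi),
\]
where $c_0$ and $c_1$ depend on $\kappa$ and $j$ but not on the experiment. The first term has conditional mean zero given $\Hc_n$, because of the sign $e_0$.

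Moreover, (F3) gives
\begin{equation}\label{eq:vapprox}
|v-L\,\P(V\le j|\xi)|\le B .
\end{equation}
Between $16x^2-2$ and $16x^2$ indices satisfy $V\le j$, so $|v-x^2W^2|\le W^2/8+B<W^2/4$. By (F4), it follows that $\gamma_{s'}<v$ for all $s'\ne s$. So \eqref{eq:reduced} equals
\begin{equation}\label{eq:window}
\E\max\big(\gamma_s,\E[v|\Hc_s]\big)=\E\max\big(\gamma_s,\ c_0+c_1\P(\xi\in E_s|\Hc_s)\big).
\end{equation}

\medskip\emph{Step 3: $i=\bar a+j$ and $\kappa\notin I_x$.}
The function $v$ is non-increasing in $\kappa$, and each $\gamma_{s'}$ is increasing. At the left endpoint of $I_x$, $v$ dominates all $\gamma_{s'}$. At the right endpoint, $v\le\gamma_s$. So the value is $\E v$ to the left of the window and $\max_{s'}\gamma_{s'}$ to the right of it.
\end{proof}

We now define the \emph{target of the forecast problem}. Its marginals are the $\mu_i$. For $i\le\bar a$, let $u_i$ be the common value function of Lemma~\ref{lem:exact}. For $i=\bar a+j$ with $3x-2\le j\le3x$, let $u_i$ be the value function of the one-date experiment for $s=a-x$, and attach the date $s$ to this stage.

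\subsection{Rigidity of copies}

Let $\tilde Y$ be a $\rho$-copy of this target, with filtration $(\G_i)_i$ and payoffs $\tilde Q_i$. Put
\[
\tilde\zeta_l=\tilde Y_{a+l},\qquad\tilde V=\tilde Y_{\bar a}+W,\qquad\tilde\xi=|\tilde\zeta_0|/(n2^{b+2})\in\Sigma .
\]
In this subsection, $\approx$, $\lesssim$ and $\gtrsim$ allow an error of $\rho$ times a universal polynomial in $M$. For random variables the error is again measured in $L^1$. A copy is only assumed to have nearly correct one-dimensional marginals. The next lemma shows that the value functions also force its dynamics from stage $a$ on.

\begin{lemma}\label{lem:rigid}
Every $\rho$-copy has the following properties.
\begin{enumerate}
\item For $f:\mathbb Z\to[0,1]$ we have $\E[f(\tilde\zeta_b)|\G_a]\approx f_0(\tilde\zeta_0)$, where $f_0(z)=\E f(z+\zeta_b-\zeta_0)$.
\item $\P(\tilde V\ne\phi(\tilde\zeta_b))\approx0$.
\item $\P\big(\{\tilde Y_{\bar a+j}=L\}\triangle\{\tilde V=j\}\big)\approx0$ for $1\le j\le3n$.
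\end{enumerate}
\end{lemma}

\begin{proof}
Ad 1. The process $\zeta$ is a centered martingale, so Step 1 of the previous proof gives $u_{a+b}(0)=0$. Let $1\le l\le b$ and $\Delta=\E[\tilde\zeta_l-\tilde\zeta_{l-1}|\G_{a+l-1}]$. Applying (C2) with $\kappa=0$ and $\tau=a+l-1+\one_{\Delta>0}$ gives $\E\tilde\zeta_{l-1}+\E\Delta_+\le\rho$. By (C1), $\E\tilde\zeta_{l-1}\approx0$ and $\E\Delta\approx0$. Hence $\Delta\approx0$.

Using (C1) again, we obtain
\[
\E(\tilde\zeta_l-\tilde\zeta_{l-1})^2=\E\tilde\zeta_l^2-\E\tilde\zeta_{l-1}^2-2\E[\tilde\zeta_{l-1}\Delta]\approx g_l^2 .
\]
The increment $\tilde\zeta_l-\tilde\zeta_{l-1}$ is always an odd multiple of $g_l$. So it equals $\pm g_l$ outside an event of probability $\approx0$. Since $\Delta\approx0$, each of these two values has conditional probability $\approx\frac12$ given $\G_{a+l-1}$.

With $f_l(z)=\E f(z+\zeta_b-\zeta_l)$, it follows that $\E[f_l(\tilde\zeta_l)|\G_{a+l-1}]\approx f_{l-1}(\tilde\zeta_{l-1})$. Conditioning on $\G_a$ and summing over $l$ proves the claim.

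\medskip
Ad 2. Let $y\in\supp\mu_{a+b}$ and $\kappa=-W-y$. Then $\tilde Q_{\bar a}-\tilde Q_{\bar a-1}=\tilde V-\tilde\zeta_b+y$. This is positive if $\tilde\zeta_b\le y$, and at most $3n+1-4n\le0$ otherwise. Together with (F1), this gives
\[
\max_{i\le\bar a}\tilde Q_i=\tilde Q_{\bar a-1}+(\tilde V-\tilde\zeta_b+y)\one_{\tilde\zeta_b\le y},
\]
and the maximum is attained at a stopping time. By (C2) and (C3), its expectation is $\approx u_{\bar a}(\kappa)$. The same formula holds for the reward process itself, where the expectation is exactly $u_{\bar a}(\kappa)$. We cancel the terms that are determined by (C1) and get
\[
\E[\tilde V;\tilde\zeta_b\le y]\approx\E[V;\zeta_b\le y].
\]
Take differences in $y$, multiply by $\phi(y)$ and sum. This gives $\E[\tilde V\phi(\tilde\zeta_b)]\approx\E V^2$. By (C1), also $\E\tilde V^2\approx\E V^2$ and $\E\phi(\tilde\zeta_b)^2\approx\E V^2$. Hence $\E(\tilde V-\phi(\tilde\zeta_b))^2\approx0$, and the claim follows because both variables are integers.

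\medskip
Ad 3. Take $\kappa=-2W$ and the horizon $\bar a+j$. The payoffs then increase up to stage $\bar a$. Subtract the constant $2W(b+1)-W$ from all of them. Stage $\bar a$ now pays $\tilde V$. Stage $\bar a+l$ pays $L_l:=L+(2l+1)W$ on the event $F_l=\{\tilde Y_{\bar a+l}=L\}$, and a negative amount otherwise. With $\Gamma=\sum_{l=1}^j\one_{F_l}$, the largest payoff along a path is at most
\[
\sum_{l=1}^jL_l\one_{F_l}-L(\Gamma-1)_++\tilde V\one_{\Gamma=0}.
\]
For the reward process itself, the value is $\sum_{l=1}^jL_l\P(V=l)+\E[V;V>j]$. Since $\P(F_l)\approx\P(V=l)$ by (C1), condition (C3) gives
\[
\E[\tilde V;\Gamma=0]\gtrsim\E[V;V>j]+L\,\E(\Gamma-1)_+ .
\]
The identity $\one_{\Gamma=0}=1-\Gamma+(\Gamma-1)_+$ shows that $\P(\Gamma=0)\approx\P(V>j)+\E(\Gamma-1)_+$. Subtracting $j+\frac12$ times this relation, we get
\[
\E\big[\tilde V-j-\tfrac12;\Gamma=0\big]\gtrsim\E\big(V-j-\tfrac12\big)_++\big(L-j-\tfrac12\big)\E(\Gamma-1)_+ .
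\]
Since $\tilde V$ is an integer, the left-hand side is at most
\[
\E\big(\tilde V-j-\tfrac12\big)_+-\tfrac12\P\big(\{\Gamma=0\}\triangle\{\tilde V>j\}\big).
\]
By (C1), both this last probability and $\E(\Gamma-1)_+$ are therefore $\approx0$. In other words, $\sum_{l=1}^j\one_{F_l}=\one_{\tilde V\le j}$ outside an event of probability $\approx0$. This holds for every $j$, and taking differences proves the claim.
\end{proof}

\begin{proposition}\label{prop:sound}
If $1/\rho$ exceeds a universal polynomial in $M$, then $\tilde\xi$ and $(\G_s)_{s=1}^{n+1}$ form an $\eps$-solution.
\end{proposition}

\begin{proof}
Fix a date $s$ and $c\in[0,1]$. Let $x=a-s$, $j=3x-2$ and $i=\bar a+j$. Define
\[
\psi(y)=W^2\big(x^2-\tfrac18+\tfrac y{16}\big).
\]
By (F4) we can choose $\kappa\in I_x$ with $\gamma_s(\kappa)=\psi(c)$. By \eqref{eq:rank}, we have $L\,\P(V\le j|\xi)=\psi(\one_{E_s}(\xi))$. So \eqref{eq:vapprox} and \eqref{eq:window} give
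\begin{equation}\label{eq:quote}
\Big|u_i(\kappa)-\psi(c)-\frac{W^2}{16}\int(y-c)_+\,\lambda_s(dy)\Big|\le B .
\end{equation}
For the copy, parts (1) and (2) of Lemma~\ref{lem:rigid} give
\begin{equation}\label{eq:prize}
L\,\P(\tilde V\le j|\G_a)\approx\psi(\one_{E_s}(\tilde\xi)).
\end{equation}
Let $\tau^*=\bar a+\tilde V\one_{\tilde V\le j}$. By Lemma~\ref{lem:rigid}(3) and (F3), outside an event of probability $\approx0$ we have
\begin{equation}\label{eq:sandwich}
L\one_{\tilde V\le j}-B\le\tilde Q_{\tau^*}\le\max_{a\le i'\le i}\tilde Q_{i'}\le L\one_{\tilde V\le j}+B .
\end{equation}

First consider the rule that stops at stage $s$ if $\P(\tilde\xi\in E_s|\G_s)\le c$, and at $\tau^*$ otherwise. By (C2), \eqref{eq:prize} and \eqref{eq:sandwich},
\[
u_i(\kappa)\gtrsim\psi(c)+\frac{W^2}{16}\E\big(\P(\tilde\xi\in E_s|\G_s)-c\big)_+-B .
\]
Next let $\tau$ be as in (C3). Then $\{\tau\ge a\}\in\G_a$ and $\{\tau=s\}\in\G_{s+1}$. On $\{\tau\ge a\}$ we use \eqref{eq:sandwich} and \eqref{eq:prize}. At the stages $s'\le n$ other than $s$ we use $\gamma_{s'}\le\psi(0)$, which follows from (F4). This gives
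\begin{align*}
u_i(\kappa)&\lesssim\E\big[\psi(c)\one_{\tau=s}+\psi(\one_{E_s}(\tilde\xi))\one_{\tau\ne s}\big]+B\\
&\le\psi(c)+\frac{W^2}{16}\E\big(\P(\tilde\xi\in E_s|\G_{s+1})-c\big)_++B .
\end{align*}
Comparing both bounds with \eqref{eq:quote}, we obtain \eqref{eq:epssol} with an error of $32B/W^2=\eps/2$ plus $\rho$ times a polynomial in $M$. Since $1/\eps\le M$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
Take the surface of the target of the forecast problem. It has $2m\le20n$ maturities, and $M$ is bounded by a polynomial in $n,R,1/\eps$. Choose the integer $1/\delta$ as a sufficiently large universal polynomial in $M$. Then (3) follows from Propositions~\ref{prop:copy} and~\ref{prop:sound}. To a maturity with curve $p_i$ we attach the date of stage $i$, if there is one. Then (2) follows from Lemma~\ref{lem:exact} and Proposition~\ref{prop:model}. The remaining claims in (1) follow from (2), applied to the one-date experiments, and from the definition of $p_i$.

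It remains to compute the functions $u_i$. The reward process of the one-date experiment for $s$ lives on a tree with at most $R2^{b+1}|\supp\lambda_s|$ leaves. In backward induction each node creates at most one new kink in $\kappa$, because its continuation value minus its stopping payoff is strictly decreasing. So there are polynomially many linear pieces. Each of them is a conditional expectation of $Y_\tau-\kappa\theta_\tau$ for some stopping time $\tau$, and hence has polynomial bit size.
\end{proof}

\begin{remark}\label{rem:european}
In Proposition~\ref{prop:model}, the law of $X$ is determined by the joint law of the variables $Y_i$ and $\E[Y_i|\G_{i-1}]$. For the reward processes of this section, that law is the same for all experiments and can be computed in polynomial time. The hardness in Theorem~\ref{thm:main} therefore persists if all European options are quoted as well, and even if the entire law of the stock price process is prescribed.
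\end{remark}

\section{Compatibility in polynomial space}\label{sec:upper}

It remains to prove the upper bound in Theorem~\ref{thm:main}. A calibrated model can be replaced by a tree of exponential size, and this tree can be checked one branch at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}, membership in PSPACE]
Let the options have strikes $k_j\le N$ and maturities $T_j$, for $j=1,\dots,n$.

\medskip\emph{Step 1: finitely many exercise dates.}
Let $0=t_0<\dots<t_m$ consist of $0$ and the maturities. Under continuous exercise, add dates so that consecutive discount factors differ by at most $1/(4N^2)$. By \eqref{eq:delay}, restricting exercise to these dates changes each price by at most $1/(4N)$. Conversely, a model on these dates extends to a piecewise constant model in continuous time with the same prices. From now on we work in discrete time.

\medskip\emph{Step 2: bounded branching.}
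Let $U_i\in\R^n$ be the vector of discounted Snell envelopes at $t_i$, with the value $0$ for expired options. Define $\Phi_i(x,v)=(x,v')$ by
\[
v_j'=\max\big(v_j,\ \one_{t_i\le T_j}(k_jD_{t_i}-x)\big).
\]
Then $(X_{t_i},U_i)=\Phi_i(\E[(X_{t_{i+1}},U_{i+1})|\F_{t_i}])$ for $i<m$. Define $\sigma$-compact subsets of $\R^{n+1}$ by
\[
K_m=\Phi_m([0,\infty)\times\{0\}),\qquad K_i=\Phi_i(\operatorname{conv}K_{i+1}).
\]
If an integrable random vector lies in a convex Borel subset of $\R^{n+1}$, then so do its conditional expectations. By backward induction, $(X_{t_i},U_i)\in K_i$ almost surely. The price vector $\E U_0$ thus lies in the convex hull of $\{v:(1,v)\in K_0\}$. By Carath\'eodory's theorem, it is the price vector of a model on a tree in which every node has at most $n+2$ children. The children of the root are the atoms of $\F_0$, and there are at most $\ell=(n+2)^{m+1}$ leaves.

\medskip\emph{Step 3: rounding.}
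Record at each node its probability $w$, together with $x=wX$ and $v=wU$. The numbers $w$ and $x$ are the sums of their values at the children. At a node of date $t_i$ we have
\[
v_j=\max\Big(\sum_{\text{children}}v_j,\ \one_{t_i\le T_j}(k_jD_{t_i}w-x)\Big).
\]
At the root, $v$ is the sum over the children, and the price vector is $v/w$. Conversely, any leaf values $w>0$ and $x\ge0$ define a model after normalization, provided that $x=w$ at all nodes of date $0$. Each $v_j$ at the root is $N$-Lipschitz in the leaf values with respect to the $\ell^1$-norm.

Round all leaf values up to multiples of $\beta=1/(24N^2\ell)$. Then increase one leaf value below each node of date $0$ to restore $x=w$ there. The total change is at most $3\ell\beta$. After normalization, each price has changed by at most $6N\ell\beta=1/(4N)$.

\medskip\emph{Step 4: the algorithm.}
In case (i), we have found a tree whose leaf values have polynomially many bits and whose prices are within $1/(2N)$ of the given ones. In case (ii), no such tree exists. A nondeterministic machine can guess the tree depth first. It stores only the partial sums of $(w,x,v)$ along the current branch, checks $x=w$ at the nodes of date $0$, and compares prices at the root. This needs polynomial space. Since $\mathrm{NPSPACE}=\mathrm{PSPACE}$ by Savitch's theorem \cite{Sa70}, the proof is complete.
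\end{proof}

\end{document}
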